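\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\epsilon}

\title{A direct proof of free boundary regularity\\
in the nonlinear one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Wang's theorem that flat free boundaries in the
fully nonlinear one-phase Stefan problem are $C^{1,\alpha}$, and are smooth if
the data are smooth and the operator is concave or convex. The solution is
compared with its own tangential translates by means of explicit barriers.
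We use no hodograph transform, no compactness argument and no linearized free
boundary problem.

\medskip
\noindent\emph{Keywords:} Stefan problem, fully nonlinear parabolic equations,
improvement of flatness, sup-convolution.
\end{abstract}

\section{Introduction}

The one-phase Stefan problem is a model for melting ice. The temperature
$u(x,t)\ge0$, $x\in\R^n$, is positive in the water $\Omega^+=\{u>0\}$, and the
free boundary $\Gamma=\partial\Omega^+$ separates the water from the ice. The
\emph{classical Stefan problem} reads
\begin{equation}\label{classical}
u_t=\Delta u\quad\text{in }\Omega^+,\qquad
u_t=|\nabla u|^2\quad\text{on }\Gamma .
\end{equation}
The symbols $\nabla$, $\Delta$ and $D^j$ always refer to the space variables.

The regularity theory for \eqref{classical} goes back to Caffarelli \cite{C1}
and Kinderlehrer--Nirenberg \cite{KN}; for the singular set see
Figalli--Ros-Oton--Serra \cite{FRS}. Athanasopoulos--Caffarelli--Salsa
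\cite{ACS1,ACS2} treated Lipschitz and flat free boundaries of viscosity
solutions, also with two phases. De Silva--Forcillo--Savin \cite{DFS} found a
perturbative proof of the one-phase flatness theorem, modelled on De Silva's
elliptic method \cite{D}. Their scheme has since been adapted to source terms
\cite{FFGJ,FGJ1} and to the linearized two-phase problem \cite{FGJ2}.

Y.~Wang \cite{YW} applied the same scheme to the \emph{nonlinear Stefan problem}
\begin{equation}\label{stefan}
u_t=\F(D^2u)\quad\text{in }\Omega^+,\qquad
u_t=\G(|\nabla u|)\quad\text{on }\Gamma .
\end{equation}
The normal velocity of $\Gamma$ is $g(|\nabla u|)$, where $g(p)=\G(p)/p$ is of
class $C^1$ on $(0,\infty)$. The structural conditions are
\begin{equation}\label{structure}
\F\text{ is uniformly elliptic},\qquad \F(0)=0,\qquad g\ge0,\qquad g'\ge c_*>0 .
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{YW}. Put
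$\mathcal Q_\lambda=B_\lambda\times[-\lambda,0]$.

\begin{theorem}\label{main}
Assume \eqref{structure} and let $M>1$. There are universal constants
$\bar\eps,\alpha>0$ with the following property. Let $u$ be a viscosity solution
of \eqref{stefan} in $\mathcal Q_\lambda$, $\lambda\le1$, with $(0,0)\in\Gamma$.
Suppose that
\begin{equation}\label{hyp}
(a_n(t)x_n-b(t)-\bar\eps\lambda)^+\le u\le(a_n(t)x_n-b(t)+\bar\eps\lambda)^+
\quad\text{in }\mathcal Q_\lambda,
\end{equation}
where $b'=-\G(a_n)$, $M^{-1}\le a_n\le M$ and $|a_n'|\le\lambda^{-2}$. Then
$\Gamma\cap\mathcal Q_{\lambda/2}$ is a graph $x_n=h(x',t)$, with $h$ of class
$C^{1,\alpha}$ in space and time. If moreover $\F$ is concave or convex and
$\F,\G$ are smooth, then $h$ is smooth.
\end{theorem}

A constant is \emph{universal} if it depends only on $n$, $M$, the ellipticity
of $\F$, $c_*$, and the $C^1$ norm of $g$ on $[1/(4M),4M]$. In \cite{YW} the
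bounds on $\G$ are absorbed into $M$, and $|a_n'|\le c_0\lambda^{-2}$ is required
with $c_0$ small. The smoothness of $\G$ in the last assertion is left implicit
there. It belongs to the statement: if $u$ is smooth up to $\Gamma$, the free
boundary condition forces $\G$ to be smooth near each value that
$|\nabla u|$, restricted to $\Gamma$, takes at a noncritical point.

Let us compare the two proofs. The argument of \cite{DFS,YW} passes to a
multi-valued hodograph transform and proves a Harnack inequality, which gives
compactness. It then develops a theory of the linearized problem: a comparison
principle, H\"older estimates up to the Dirichlet boundary, existence by
Perron's method, and Schauder estimates through a one-dimensional problem. Of all
this we keep only an inequality of Harnack type.

The main observation, Lemma~\ref{lem:fb}, concerns sup- and inf-convolutions in
the variables $(x',t)$. For them the free boundary condition becomes an
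\emph{ordinary} differential inequality in $t$, at each fixed $x'$, with a finite
difference in place of the normal derivative. Two such inequalities can be
subtracted. We can therefore prove the Harnack inequality directly for the
difference of two translates of $u$ (Lemma~\ref{lem:harnack}). It shows that the
tangential increments of $u$ near $\Gamma$ agree with those at one interior
point, where $u$ is $C^{1,\alpha}$. This improves the flatness
(Lemma~\ref{lem:improve}).

For the last assertion of the theorem, \cite{YW} refers to Schauder estimates.
The coefficients of the differentiated equation depend on $D^2u$, so a second
derivative estimate up to $\Gamma$ is needed first; compare \cite{CV} in the
elliptic case. We therefore include a full proof. The condition $g'>0$ says that
the characteristics of $u_t=\G(|\nabla u|)$, followed backward in time, leave
$\Gamma$ transversally into $\Omega^+$. We carry the interior estimates to
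$\Gamma$ along them.

Several ingredients are borrowed. Flatness with a time-dependent slope comes
from \cite{DFS}. The barrier in Lemma~\ref{lem:harnack}, whose height solves an
ODE, follows Silvestre \cite{S} and the Harnack inequality of \cite{DFS}.
Sup-convolutions are used as in Jensen \cite{J}. Comparison with translates and
decay in thin strips go back to Caffarelli \cite{C2}. Deducing $C^{1,\alpha}$
from H\"older estimates for differences is classical \cite[\S5.3]{CC}, and
Chang-Lara--Guillen \cite{CG} did so for the Hele-Shaw flow. Applying the
boundary gradient estimate to the boundary operator is a device from oblique
derivative problems \cite{LT,MS}.

Section~\ref{sec:prelim} collects definitions and standard parabolic estimates.
Section~\ref{sec:fixed} derives the inequalities for differences and the Harnack
inequality. Section~\ref{sec:improve} improves the flatness, and
Section~\ref{sec:end} concludes the proof.

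\section{Preliminaries}\label{sec:prelim}

We write $X=(x,t)=(x',x_n,t)$, $\|X\|=|x|+|t|^{1/2}$ and
$Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0]$. The seminorms $[\,\cdot\,]_\beta$ and the
spaces $C^{k+\beta}$ are the parabolic ones. Uniform ellipticity means
\[
\Lambda^{-1}\|\mathcal N\|\le\F(\mathcal M+\mathcal N)-\F(\mathcal M)
\le\Lambda\|\mathcal N\|\qquad\text{for }\mathcal N\ge0 .
\]
Let $\Pu^\pm$ be the Pucci operators with constants $1/(n\Lambda)$ and $\Lambda$.
Let $\mathcal S$ be the class of viscosity solutions of
$\Pu^-(D^2S)\le S_t\le\Pu^+(D^2S)$.

It is convenient to consider the family of problems
\begin{equation}\tag{$P_\lambda$}
u_t=\F(D^2u)\quad\text{in }\Omega^+,\qquad
u_t=\lambda\,\G(|\nabla u|)\quad\text{on }\Gamma .
\end{equation}
Thus \eqref{stefan} is $(P_1)$. If $u$ solves $(P_\lambda)$ and $R$ is a rotation,
then $u(rRx,r^2t)/r$ solves $(P_{r\lambda})$ for an operator with the same
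ellipticity constant. Touching at $X_0$ always means touching in some backward
cylinder $Q_r(X_0)$.

\begin{definition}[Viscosity solution]
A smooth $\phi$ with $\nabla\phi\neq0$ is a strict subsolution of $(P_\lambda)$ if
$\phi_t<\F(D^2\phi)$ in $\{\phi>0\}$ and $\phi_t<\lambda\G(|\nabla\phi|)$ on
$\{\phi=0\}$. Strict supersolutions satisfy the reverse inequalities. A continuous
$u\ge0$ solves $(P_\lambda)$ if it is a viscosity solution of $u_t=\F(D^2u)$ in
$\Omega^+$, and at no point of $\Gamma$ is it touched from below (above) by
$\phi^+$, with $\phi$ a strict subsolution (supersolution) vanishing at that point.
\end{definition}

\begin{remark}\label{rem:test}
Let $\phi$ be smooth, with $\phi(X_0)=0$ and $\nabla\phi(X_0)\ne0$. If $\phi^+$
touches $u$ from below at $X_0\in\Gamma$, then
$\phi_t\ge\lambda\G(|\nabla\phi|)$ at $X_0$. Otherwise $(1-\eta)\phi+K\phi^2$,
with $\eta$ small and $K$ large, would be a strict subsolution near $X_0$ whose
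positive part touches $u$ from below. The reverse inequality holds for touching
from above. In particular every $Q_r(X_0)$ meets $\Omega^+$, since otherwise every
such $\phi^+$ would touch $u$ from above.
\end{remark}

Besides the maximum principle we use the following known results. None of them
involves a free boundary or a dynamic boundary condition. The constants depend
only on $n$ and $\Lambda$ unless stated otherwise.

\begin{theorem}[Interior estimates \cite{W2}; for $u_t$ see also \cite{CK}]
\label{thm:int}
The difference of two solutions of $u_t=\F(D^2u)$ belongs to $\mathcal S$. There
is $\bar\alpha\in(0,1)$ such that a solution in $Q_1$ with $|u|\le1$ is $C^1$ and
satisfies $|u_t|+|\nabla u|+[\nabla u]_{\bar\alpha}\le C$ in $Q_{1/2}$. If $\F$ is
concave or convex, then also $|D^2u|+[D^2u]_{\bar\alpha}\le C$ in $Q_{1/2}$, and
$u$ is smooth if $\F$ is.
\end{theorem}

\begin{theorem}[Harnack, Hopf, local maximum principle \cite{W1,IS}]
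\label{thm:harnack}
Let $S\ge0$ be continuous.
\begin{enumerate}
\item[(i)] If $\Pu^-(D^2S)-|\nabla S|-\eta\le S_t\le\Pu^+(D^2S)+|\nabla S|+\eta$ in
$B_{1/4}\times(-2,0]$, then $S\ge cS(0,-1)-C\eta$ in $B_{1/8}\times[-\frac12,0]$.
\item[(ii)] If $S_t\ge\Pu^-(D^2S)-|\nabla S|$ in
$\{|x'|<1,\ 0<x_n<\frac34\}\times(-1,0]$ and $S\ge1$ in
$B_{1/16}(e_n/2)\times[-\frac12,0]$, then $S(x,0)\ge cx_n$ for $|x'|\le\frac12$,
$0<x_n\le\frac12$.
\item[(iii)] If $S_t\le\Pu^+(D^2S)$ in $Q_1$, then
$\sup_{Q_{1/2}}S\le C\|S\|_{L^1(Q_1)}$.
\end{enumerate}
\end{theorem}

Part (ii) is the weak Harnack inequality followed by comparison, in
$\{\varrho<\frac14,\ x_n<\frac18\}$, with a multiple of
$e^{-K\varrho^2}-e^{-K/16}$, where $\varrho^2=|x-(x_0',\frac14)|^2+t^2$.
Part (iii) and the next theorem are needed only for smoothness.

\begin{theorem}[Dirichlet problem]\label{thm:dir}
Let $E=\{x_n>h(x',t)\}$ with $h(0)=0$, and let $Z$ be continuous on the closure of
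$E\cap Q_1$, with $|Z|\le1$.
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorem 2.1]{W2}, \cite{LZ})} There is $\beta_0\in(0,\frac12)$
with the following property. If $h\in C^{1+1/2}$, $Z\in\mathcal S$ in $E\cap Q_1$ and
$|Z|\le\|X\|^{3/2}$ on $\partial E\cap Q_1$, then
$|Z-p\cdot x|\le C\|X\|^{1+\beta_0}$ in $E\cap Q_1$ for some $p\in\R^n$. Here $C$
also depends on the norm of $h$.
\item[(ii)] {\rm(Schauder \cite{L})} Let $k\ge2$, $0<\beta<1$ and
$h\in C^{k+\beta}$. Suppose that $Z_t-a^{ij}Z_{ij}=f$ classically in $E\cap Q_1$ and
$Z=0$ on $\partial E\cap Q_1$, where $(a^{ij})$ is uniformly elliptic and
$a^{ij},f\in C^{k-2+\beta}(\overline E\cap Q_1)$. Then
$Z\in C^{k+\beta}(\overline E\cap Q_{1/2})$.
\end{enumerate}
\end{theorem}

We also use the interior Schauder estimates \cite{L} in their scaled form.

\section{Inequalities on a fixed domain}\label{sec:fixed}

\begin{definition}[Flatness]
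A solution of $(P_\lambda)$ is \emph{$\eps$-flat on $[-T,0]$} if there are $C^1$
functions $a,b$ with $|a'|,|b'|\le\eps$ such that
\[
a(t)(x_n-b(t)-\eps)^+\le u\le a(t)(x_n-b(t)+\eps)^+
\]
for $|x'|\le2$, $|x_n-b(t)|\le2$ and $-T\le t\le0$.
\end{definition}

No differential equation is imposed on $b$. In this section and the next, $u$ is
$\eps$-flat and
\begin{equation}\label{standing}
(2M)^{-1}\le a\le2M,\qquad\lambda\le\eps\le\eps_0 .
\end{equation}
We use a small parameter $\sigma$ and set
\[
\ell=\sigma^4,\qquad\kappa=\sigma^{3/2}.
\]
First $\sigma$ is chosen small and universal, and then $\eps_0$ is chosen small
depending on $\sigma$. Within the proofs, $c$, $C$ and $O(\cdot)$ are independent
of $\sigma$, while $O_\sigma(\cdot)$ may depend on it. So a term $O_\sigma(\eps)$
is negligible against any fixed power of $\sigma$.

\subsection{Tangential envelopes}

Fix a base point $(x',t)$ with $|x'|\le1$ and $1-T\le t\le0$. For $Y=(y,s)$ put
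\[
V^t(Y)=\frac1\eps\Big(y_n-b(t)-\frac{u(Y)}{a(t)}\Big),\qquad
\Pi(Y)=\frac{|y'-x'|^2+(s-t)^2}{\sigma^2}.
\]
Note that $a$ and $b$ are frozen at the base time. We let $Y$ range over
\[
N=\{\,\Pi\le1/(4\sigma^2),\quad s\le0,\quad-2\eps\le y_n-b(t)\le1\,\}.
\]
By flatness, $|V^t|\le C$ in $N$. Moreover, in $N$ we have $u=0$ where
$y_n-b(t)<-\frac32\eps$, and $u>0$ where $y_n-b(t)>\frac32\eps$. For
$2\eps\le z\le1$ define $v(x',z,t)=V^t(x',b(t)+z,t)$ and
\[
v_+(x',z,t)=\max_{N\cap\{y_n=b(t)+z\}}(V^t-\Pi),\qquad
v_-(x',z,t)=\min_{N\cap\{y_n=b(t)+z\}}(V^t+\Pi).
\]
The value $z=0$ stands for the free boundary:
\[
v_+(x',0,t)=\max_{N\cap\Gamma}(V^t-\Pi),\qquad
v_-(x',0,t)=\min_{N\cap\Gamma}(V^t+\Pi).
\]
These functions are continuous, and $-C\le v_-\le v_+\le C$. All the extrema are
attained where $\Pi\le C$, hence away from the lateral boundary of $N$.

Let $z\ge\sigma$. Theorem~\ref{thm:int}, applied to $u-a(t)(y_n-b(t))$ in
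cylinders of radius $z/2$, gives $|\nabla V^t|\le C/z$ and
$|\partial_sV^t|+[\nabla V^t]_{\bar\alpha}\le C/z^2$ at height $z$. Since
$Cz^{-2}r-\sigma^{-2}r^2\le C\sigma^2z^{-4}$ for all $r$, we obtain
\begin{equation}\label{interior}
|\nabla_{x'}v|\le\frac Cz,\qquad
[\nabla_{x'}v(\cdot,z,t)]_{\bar\alpha}\le\frac C{z^2},\qquad
0\le\pm(v_\pm-v)\le\frac{C\sigma^2}{z^4}.
\end{equation}

The free boundary condition enters the improvement of flatness only through the
next lemma. Put
\[
h_\pm=b(t)+\eps v_\pm(x',0,t),\qquad
k_\pm=\frac{v_\pm(x',\ell,t)-v_\pm(x',0,t)}{\ell}.
\]

\begin{lemma}\label{lem:fb}
{\rm(i)} In $N\cap\{y_n\le b(t)+2\eps\}$ we have
\[
V^t-\Pi\le v_+(x',0,t)+O_\sigma(\eps),\qquad\text{and}\qquad
V^t+\Pi\ge v_-(x',0,t)-O_\sigma(\eps)\ \text{ where }u>0 .
\]
{\rm(ii)} For each $x'$, the functions $h_\pm$ are locally Lipschitz in $t$, and
for almost every $t$
\[
\pm\Big[\partial_th_\pm+\lambda\,g\big(a(t)(1-\eps k_\pm)\big)\Big]
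\le C\lambda\eps\sigma^2 .
\]
{\rm(iii)} $|b(t)-b(0)|\le C(\lambda|t|+\eps)$ on $[-T,0]$.
\end{lemma}

\begin{proof}
Fix the base point and write $a=a(t)$. Let $Y_0\in\Gamma$ be a point at which
$h_+=\max_{N\cap\Gamma}(y_n-\eps\Pi)$ is attained. With $K$ large and universal, set
\[
d(Y)=y_n-h_+-\eps\Pi(Y),\qquad k=k_++5K\sigma^2,\qquad
\psi=(1-\eps k)\,d+K\eps\sigma^{-2}d^2 .
\]
We claim that $u\ge a\psi$ in the slab $N_\ell=N\cap\{y_n\le b(t)+\ell\}$. There
$d=y_n-b(t)+O_\sigma(\eps)$, so $|d|\le2\ell$ and $|kd|\le C$. By the definitions,
\begin{equation}\label{identity}
\frac{u-a\psi}{\eps a}=v_+(x',0,t)-(V^t-\Pi)+kd-K\sigma^{-2}d^2 .
\end{equation}
We check that $u-a\psi$ has no negative minimum in $N_\ell$.
\begin{itemize}
\item On the lateral boundary $\Pi=1/(4\sigma^2)$, so \eqref{identity} is positive.
\item On the top, \eqref{identity} is at least
$-k_+\ell+k\ell-4K\sigma^2\ell+O_\sigma(\eps)>0$.
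\item If $u(Y)=0$, then $\Gamma$ has a point at or vertically above $Y$. Hence
$d(Y)\le0$ and $\psi(Y)\le0$.
\item We have $|\nabla d|\ge1$ and $|d_s|+|D^2d|\le C\eps\sigma^{-2}$. So
$\Pu^-(D^2\psi)-\psi_s\ge(cK-C)\eps\sigma^{-2}>0$, which rules out a minimum at
the remaining points, all of which lie in $\Omega^+$.
\end{itemize}
This proves the claim. Where $y_n\le b(t)+2\eps$ we have $d=O_\sigma(\eps)$, and
\eqref{identity} gives the first half of (i).

Locally in $t$, $h_+$ is a maximum of smooth functions of $t$ over a fixed compact
set. It is therefore locally Lipschitz, and where it is differentiable,
$\partial_th_+=-\eps\,\partial_t\Pi(Y_0)=-d_s(Y_0)$. Since $a\psi^+$ touches $u$
from below at $Y_0$, Remark~\ref{rem:test} gives
\[
-\partial_th_+=d_s\ge\lambda\,|\nabla d|\;g\big(a(1-\eps k)|\nabla d|\big)
\qquad\text{at }Y_0 .
\]
As $|\nabla d|=1+O_\sigma(\eps^2)$ and $k-k_+=5K\sigma^2$, this is (ii) for $h_+$.

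For $v_-$ take $d=y_n-h_-+\eps\Pi$, which is nonnegative on
$N\cap\overline{\Omega^+}$, together with $k=k_--5K\sigma^2$ and
$\psi=(1-\eps k)d-K\eps\sigma^{-2}d^2$. The same four checks give $u\le a\psi$ in
$N_\ell\cap\overline{\Omega^+}$. So $a\psi^+$ touches $u$ from above, and the rest
of (i) and (ii) follows.

Finally, $\partial_th_+\le C\lambda$, $\partial_th_-\ge-C\lambda$ and
$|h_\pm-b|\le C\eps$. This gives (iii) for $t\ge1-T$. On the remaining interval,
of length at most one, we use $|b'|\le\eps$.
\end{proof}

\subsection{Differences of translates}

From now on $T=1/\lambda$. Let $\xi_1,\xi_2\in\R^{n-1}$ with $|\xi_i|\le\sigma$.
For $|x'|\le\frac12$ define
\[
w=v_+(x'+\xi_1,z,t)-v_-(x'+\xi_2,z,t),\qquad
\bar w=v(x'+\xi_1,z,t)-v(x'+\xi_2,z,t).
\]
The function $w$ is also defined for $z=0$. By \eqref{interior},
\begin{equation}\label{w0}
|\bar w|\le C\sigma/z,\qquad0\le w-\bar w\le C\sigma^2/z^4\qquad
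\text{for }z\ge\sigma .
\end{equation}
Regarding $(x',z)$ as the space variable, we have
\begin{align}
w_t&\le\Pu^+(D^2w)+\eps|\nabla w|+C\eps\qquad\text{for }2\eps<z<1,\label{w1}\\
w(x',2\eps,t)&\le w(x',0,t)+O_\sigma(\eps),\label{w2}\\
\partial_tw(x',0,t)&\le\lambda\,\Theta\Big(\frac{w(x',\ell,t)-w(x',0,t)}{\ell}\Big)
+C\lambda\sigma^2\qquad\text{for each $x'$ and a.e. }t,\label{w3}
\end{align}
where $\Theta(k)=\max\{ck,Ck\}$ and \eqref{w1} holds in the viscosity sense.

Indeed, put $X=(x',b(t)+z,t)$. Then $w$ is a maximum of functions
\[
\frac{u(X+\zeta_2)-u(X+\zeta_1)}{\eps\,a(t)}-\text{const},
\]
where $\zeta_1,\zeta_2$ are shifts in $(x',t)$. A shift allowed at one time is
allowed at earlier times. The numerator is $O(\eps)$ and belongs to $\mathcal S$ as
a function of $X$. Since $|a'|,|b'|\le\eps$, each of these functions satisfies
\eqref{w1}. Hence so do $w$, $\bar w$ and $-\bar w$. Inequality \eqref{w2} follows
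from Lemma~\ref{lem:fb}(i). To get \eqref{w3}, subtract the two inequalities of
Lemma~\ref{lem:fb}(ii), taken at $x'+\xi_1$ and $x'+\xi_2$, and use $c\le ag'\le C$.

\subsection{Harnack inequality for $w$}

For a small universal $\delta$, fixed in the next proof, let
\[
\Cy_r(x_0',t_0)=\big\{|x'-x_0'|\le r,\quad z\in\{0\}\cup[2\eps,r],\quad
t_0-\delta r/\lambda\le t\le t_0\big\},\qquad\Cy_r=\Cy_r(0,0).
\]

\begin{lemma}\label{lem:harnack}
There are universal $\delta,\theta,c_1\in(0,1)$ such that, if $r\ge\sigma^{1/10}$
and $\Cy_r(x_0',t_0)\subset\Cy_{1/2}$, then
\[
\max_{\Cy_{\theta r}(x_0',t_0)}w\le(1-c_1)\max_{\Cy_r(x_0',t_0)}w
+\frac{c_1}{|J|}\int_J\bar w(x_0',r/2,t)\,dt+2\kappa,
\]
where $J=\big(t_0-\frac{3\delta r}{4\lambda},\,t_0-\frac{\delta r}{2\lambda}\big]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the barrier.} Let $A=\max_{\Cy_r(x_0',t_0)}w$ and
$t_1=t_0-\delta r/\lambda$. Put $f(t)=A-\bar w(x_0',r/2,t-r^2)$ if $t-r^2\in J$, and
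$f(t)=0$ otherwise. Then $0\le f\le C$, and $f$ is left continuous. With universal
$c_2,C_2$ to be chosen, define
\[
\mu=\kappa+\frac{c_2\lambda}r\int_{t_1}^{t_0}f,\qquad
m(t)=-\kappa+\frac\lambda r\int_{t_1}^t(c_2f-C_2\mu).
\]
Thus $m\le\mu-2\kappa$, and $m'=O_\sigma(\eps)$ because $\lambda\le\eps$. Let
\[
\Psi=\frac{4|x'-x_0'|^2+2rz+Kz(r-z)}{r^2},\qquad S=A-w-m(t)+\mu\Psi,
\]
where $K\ge4$ is universal and so large that $\Pu^+(D^2\Psi)\le-r^{-2}$. We have
$S\ge\kappa$ at $t=t_1$. If $|x'-x_0'|\ge r/2$ or $z\ge r/4$, then $\Psi\ge1$, so
\begin{equation}\label{outer}
S\ge A-w+2\kappa>0 .
\end{equation}
Since $\mu\ge\kappa$, the term $\mu\Psi$ absorbs all errors $O_\sigma(\eps)$, and
\eqref{w1} gives $S_t\ge\Pu^-(D^2S)-|\nabla S|$ for $z>2\eps$. By \eqref{w2} and the
maximum principle,
\begin{equation}\label{aslong}
S\ge-O_\sigma(\eps)\ \text{ in }\Cy_r(x_0',t_0),\quad
\text{for as long as $S\ge0$ on $\{z=0\}$.}
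\end{equation}

\emph{Step 2: $S$ stays positive on $\{z=0\}$.} Suppose that it first vanishes at
$(x',0,t)$. Then $|x'-x_0'|<r/2$ by \eqref{outer}. Also $m(t)\ge0$, which forces
$t\ge t_1+2r^2$ because $m'=O_\sigma(\eps)$.

Theorem~\ref{thm:harnack}(i), applied to $A-\bar w\ge0$, gives
\[
A-\bar w\ge cf(t)-C\eps\qquad\text{in }B_{r/8}\big((x_0',r/2)\big)\times[t-r^2/2,t].
\]
In this set $w-\bar w\le C\sigma^2r^{-4}\le\kappa$, so $S\ge cf(t)$ there by
\eqref{outer}. By \eqref{aslong} we may apply Theorem~\ref{thm:harnack}(ii) to
$S+O_\sigma(\eps)$ in $\{z>2\eps\}$. It yields
$S(x',\ell,t)\ge cf(t)\ell/r-O_\sigma(\eps)$. Since $S(x',0,t)=0$,
$|\Psi_z|\le C/r$ and $\mu\ge\kappa$, this means that
\[
\frac{w(x',\ell,t)-w(x',0,t)}\ell\le\frac{C\mu-cf(t)}r .
\]
The constants here do not depend on $c_2$, $C_2$ or $\delta$. The function $\Theta$
is increasing and subadditive, and $\sigma^2\le\mu$. So we can fix $c_2$ small and
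$C_2$ large such that the right side of \eqref{w3} at $(x',t)$ is strictly less than
$\frac\lambda r(C_2\mu-c_2f(t))$. By left continuity the same holds at slightly
earlier times, where therefore $\partial_tw(x',0,\cdot)<-m'$ almost everywhere. Then
$S(x',0,\cdot)$ increases just before its first zero, which is absurd.

\emph{Step 3: conclusion.} Take $\delta=1/(2C_2)$, and $\theta\le\frac14$ so small
that $\Psi\le\frac14$ in $\Cy_{\theta r}(x_0',t_0)$. All times in this cylinder lie
after the support of $f$, so $m\ge\mu-2\kappa-C_2\delta\mu=\mu/2-2\kappa$ there. By
\eqref{aslong}, in this cylinder
\[
w\le A-\frac\mu4+2\kappa+O_\sigma(\eps)
\le A-\frac{c_2\delta}{16}\Big(A-\frac1{|J|}\int_J\bar w(x_0',r/2,t)\,dt\Big)+2\kappa .
\qedhere
\]
\end{proof}

\section{Improvement of flatness}\label{sec:improve}

\begin{lemma}\label{lem:improve}
There are universal $\tau\in(0,\frac12)$, $\eps_0$ and $C_0$ with the following
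property. Let $u$ solve $(P_\lambda)$ and be $\eps$-flat on $[-1/\lambda,0]$. Assume
\eqref{standing} and $(0,0)\in\Gamma$. Then, after a rotation taking some unit vector
$\nu$ to $e_n$, the function $u(\tau x,\tau^2t)/\tau$ is $\eps/2$-flat on
$[-1/(\tau\lambda),0]$. Its slope $\hat a$ satisfies
\[
|\nu-e_n|+|\hat a(t)-a(\tau^2t)|\le C_0\eps .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the increments are small.} Let $r=c_3/|\log\sigma|$ and
$A(R)=\max_{\Cy_R}w^+$. By \eqref{w0}, $w$ and $\bar w$ are at most $C\sigma/r$ where
$z\ge\theta r$. At the other points of $\Cy_{R-r}$ we apply Lemma~\ref{lem:harnack}
with radius $r$. This gives
\[
A(R-r)\le(1-c_1)A(R)+C\sigma/r\qquad\text{for }\tfrac14\le R\le\tfrac12 .
\]
We iterate $\lfloor1/(4r)\rfloor$ times, starting from $A(\frac12)\le C$. If $c_3$ is
small and universal, we obtain
\begin{equation}\label{loglip}
A(\tfrac14)\le Ce^{-c/r}+C\sigma/r\le C\sigma|\log\sigma| .
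\end{equation}

\emph{Step 2: the increments are almost linear.} Let $|\xi|\le\sigma$. Let $w,\bar w$
correspond to $(\xi_1,\xi_2)=(\xi,0)$. The pair $(0,\xi)$ gives a second function
$\tilde w$, with $-\bar w$ in place of $\bar w$. Put
$\omega(r)=\max_{\Cy_r}w+\max_{\Cy_r}\tilde w$. When we add the conclusions of
Lemma~\ref{lem:harnack} for $w$ and $\tilde w$, the integrals cancel:
\[
\omega(\theta r)\le(1-c_1)\,\omega(r)+4\kappa\qquad
\text{for }\sigma^{1/10}\le r\le\tfrac14 .
\]
Let $\rho=\sigma^{\bar\alpha/10}$. By \eqref{loglip},
$\omega(\rho)\le C\rho^{c}\sigma|\log\sigma|+C\kappa$. On the other hand, with
$p=\nabla_{x'}v(0,\rho,0)$, \eqref{interior} gives $|p|\le C/\rho$ and
\[
\bar w(0,\rho,0)=p\cdot\xi+O(\sigma^{1+\bar\alpha}\rho^{-2}).
\]
Since $w\ge\bar w$ and $\tilde w\ge-\bar w$ at $(0,\rho,0)$, we have
$w\le\omega(\rho)+\bar w(0,\rho,0)$ and $\tilde w\le\omega(\rho)-\bar w(0,\rho,0)$ in
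$\Cy_\rho$. So there is a universal $\gamma\in(0,\frac12)$ such that, for small
$\sigma$,
\[
w\le p\cdot\xi+\eta,\qquad\tilde w\le-p\cdot\xi+\eta\qquad\text{in }\Cy_\rho,
\qquad\text{where }\eta=\sigma^{1+\gamma}.
\]
Taking $x'=0$ and using $v_-\le v_+$, we conclude that
\begin{equation}\label{linear}
|v_\pm(\xi,z,t)-v_+(0,z,t)-p\cdot\xi|\le\eta
\end{equation}
for $|\xi|\le\sigma$, $z\in\{0\}\cup[2\eps,\sigma]$ and $-\sigma/\lambda\le t\le0$.

\emph{Step 3: the normal direction.} Fix such a $t$ and write $z=y_n-b(t)$. Put
\[
U=V^t-p\cdot y',\qquad\varphi(z)=v_+(0,z,t),\qquad
E_t=\{|y'|\le\sigma,\ |z|\le\sigma,\ t-\sigma^2\le s\le t\}.
\]
For $Y\in E_t$ use the base point $(y',t)$, for which $\Pi(Y)\le\sigma^2$. Then
\eqref{linear} and Lemma~\ref{lem:fb}(i) give, in $E_t$,
\begin{align}
&|U-\varphi(z)|\le2\eta&&\text{if }z\ge2\eps,\label{U1}\\
&U\le\varphi(0)+2\eta,\quad\text{and}\quad U\ge\varphi(0)-2\eta\ \text{ where }u>0,
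&&\text{if }|z|\le2\eps.\label{U2}
\end{align}
Let $\chi(z)$ be the affine function equal to $\varphi$ at $z=2\eps$ and at
$z=\sigma$. Note that $|\chi'|\le C/\sigma$. Consider the maximum over
$E_t\cap\{z\ge2\eps\}$ of
\[
U-\chi(z)-5\eta\sigma^{-2}\big(|y'|^2+t-s-Kz^2\big).
\]
It is not attained where $|y'|=\sigma$ or $s=t-\sigma^2$, because by \eqref{U1} the
point with the same $z$ and with $y'=0$, $s=t$ gives a larger value. Since
$U\in\mathcal S$, for $K$ large and universal it is not attained at an interior point
either. So it is attained where $z=2\eps$ or $z=\sigma$, and hence
$U\le\chi+C\eta$ for $z\ge2\eps$. In the same way $U\ge\chi-C\eta$ there.

At $z=2\eps$, \eqref{U1} and \eqref{U2} give $|\varphi(0)-\varphi(2\eps)|\le4\eta$.
So by \eqref{U2} the upper bound extends to $|z|\le2\eps$, and so does the lower bound
where $u>0$. For $z<-2\eps$ we have $u=0$, and $U-\chi$ is increasing in $z$, so the
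upper bound holds there too. Now $u/a(t)=z-\eps p\cdot y'-\eps U$, and
\[
z-\eps p\cdot y'-\eps\chi(z)
=(1-\eps\chi')\big(z-\eps p\cdot y'-\eps\chi(0)\big)+O_\sigma(\eps^2).
\]
Let $\nu$ be the unit vector in the direction $(-\eps p,1)$. It does not depend on
$t$. We have shown that
\begin{equation}\label{newflat}
\tilde a(t)\big(y\cdot\nu-\tilde b(t)-C\eps\eta\big)^+\le u\le
\tilde a(t)\big(y\cdot\nu-\tilde b(t)+C\eps\eta\big)^+\qquad\text{in }E_t,
\end{equation}
for certain numbers $\tilde a(t),\tilde b(t)$. Since $(0,0)\in\Gamma$, we have
$|b(0)|\le\eps$, and Lemma~\ref{lem:fb}(iii) gives $|b(t)|\le C$. Therefore
\[
|\nu-e_n|+|\tilde a(t)-a(t)|+|\tilde b(t)\nu-b(t)e_n|=O_\sigma(\eps).
\]

\emph{Step 4: rescaling.} If $|t-t'|\le\sigma^2$, we can compare \eqref{newflat} for
$t$ and $t'$ on a common time slice. This gives
$\sigma|\tilde a(t)-\tilde a(t')|+|\tilde b(t)-\tilde b(t')|\le C\eps\eta$. Replace
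$\tilde a,\tilde b$ by smooth interpolations of their values at the times
$-j\sigma^2$, $j=0,1,\dots$. Then \eqref{newflat} persists, with a larger $C$, in
$B_{\sigma/2}(\tilde b(t)\nu)\times\{t\}$ for $t\ge-\sigma/(2\lambda)$, and
$\sigma|\tilde a'|+|\tilde b'|\le C\eps\eta/\sigma^2$.

Take $\tau=\sigma/10$, $\hat a(t)=\tilde a(\tau^2t)$ and
$\hat b(t)=\tilde b(\tau^2t)/\tau$. The rescaled solution is flat in the direction
$\nu$ with constant $C\eps\eta/\sigma=C\sigma^\gamma\eps$. We fix $\sigma$ so small
that $C\sigma^\gamma\le\frac12$, and then fix $C_0$ and $\eps_0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec:end}

\subsection{The free boundary is $C^{1,\alpha}$}\label{sec:c1a}

Let $X_0\in\Gamma\cap\mathcal Q_{3\lambda/4}$ and $r_0=\tau_0\lambda$, with $\tau_0$
small. The function $u_0(x,t)=u(x_0+r_0x,t_0+r_0^2t)/r_0$ solves $(P_{r_0})$. Put
$\varsigma=b/a_n$. By \eqref{hyp}, $u$ lies between the two functions
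$a_n(x_n-\varsigma\mp M\bar\eps\lambda)^+$, and
$|\varsigma(t_0)-x_{0,n}|\le M\bar\eps\lambda$.

Go backward in time from $t_0$. As long as $|\varsigma-x_{0,n}|\le\lambda/8$, we have
$|\varsigma'|\le C/\lambda$, so after rescaling the derivatives of $a_n$ and
$\varsigma$ are at most $C\tau_0$. Choose $\tau_0\ll\eps_0$ and then
$\bar\eps\ll\eps_0\tau_0$. Then $u_0$ is $\eps_0$-flat on the corresponding interval
(mollify $a_n$ and $\varsigma$ if they are only Lipschitz). On the part of this
interval with $t\ge t_0-r_0$, Lemma~\ref{lem:fb}(iii) gives
$|\varsigma-x_{0,n}|\le Cr_0\le\lambda/16$. By continuity, $u_0$ is $\eps_0$-flat on all
of $[-1/r_0,0]$.

We now iterate Lemma~\ref{lem:improve}. The conditions \eqref{standing} are preserved
if $\eps_0$ is small, because $\tau<\frac12$ and the slopes change by at most
$2C_0\eps_0$ in total. The directions, and the slopes at time $0$, converge
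geometrically. Define $\alpha_0$ by $\tau^{\alpha_0}=\frac12$. We obtain a vector
$q=q(X_0)$ with $|q-a_n(t_0)e_n|\le C\eps_0$ such that, for $r\le r_0$,
\begin{equation}\label{expansion}
\big(q\cdot(x-x_0)-\eta_r\big)^+\le u\le\big(q\cdot(x-x_0)+\eta_r\big)^+
\quad\text{in }Q_r(X_0),\qquad\eta_r=C\eps_0\,r\,(r/r_0)^{\alpha_0}.
\end{equation}

From here on constants may depend on $\lambda$. By \eqref{hyp} and \eqref{expansion},
$X_0$ is the only point of $\Gamma$ on its vertical line. So $\Gamma$ is a graph
$x_n=h(x',t)$, continuous because $\Gamma$ is closed, with $\Omega^+$ above it and
$\nabla_{x'}h=-q'/q_n$. Comparing \eqref{expansion} at two points of $\Gamma$ gives
$|q(X_1)-q(X_0)|\le C\|X_1-X_0\|^{\alpha_0}$. Let $X$ lie at height $d$ vertically
above $X_0$. Theorem~\ref{thm:int}, applied to $u-q\cdot(x-x_0)$ in $Q_{d/2}(X)$, gives
$|\nabla u(X)-q(X_0)|\le Cd^{\alpha_0}$. Hence $\nabla u$ is continuous up to $\Gamma$,
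where it equals $q$.

Suppose that a smooth $\varphi(x',t)$ touches $h$ from above at $(x_0',t_0)$. For each
small $\eta>0$, the function $(q_n-\eta)(x_n-\varphi)^+$ then touches $u$ from below at
$X_0$. Remark~\ref{rem:test} gives $\varphi_t\le-\G(|q|)/q_n$ as $\eta\to0$. Touching
from below is symmetric. Thus
\begin{equation}\label{ht}
h_t=-\G(|q|)/q_n
\end{equation}
in the viscosity sense, and hence classically, since the right side is a continuous
function of $(x',t)$. Therefore $h\in C^{1,\alpha_0/2}$ in space and time. This proves
the first assertion. \qed

\subsection{The free boundary is smooth}

Let now $\F$ be concave or convex, and let $\F,\G$ be smooth. We work near a fixed
point of $\Gamma\cap\mathcal Q_{\lambda/2}$, in a neighbourhood relative to
$\{t\le0\}$ that may shrink at each step. Constants may depend on $u$, $\F$, $\G$ and
the exponents, but not on the point $X_0\in\Gamma$ in this neighbourhood. Put
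\[
d=x_n-h(x',t),\quad H(p)=\G(|p|),\quad W=u_t-H(\nabla u),\quad
L=\partial_t-\F^{ij}(D^2u)\partial_{ij}.
\]
In $\Omega^+$ the solution is smooth, $cd\le u\le Cd$ and $|\nabla u|\ge c$.
Differentiating the equation gives
\begin{equation}\label{LW}
Lu_t=0,\qquad L\nabla u=0,\qquad LW=\F^{ij}H_{lm}\,u_{il}u_{jm}.
\end{equation}
On $\Gamma$, by \eqref{ht},
\[
d_t-DH(q)\cdot\nabla d=\frac{H(q)-DH(q)\cdot q}{q_n}=-\frac{|q|^2g'(|q|)}{q_n}<0 .
\]
By continuity, for any two points $X,\tilde X\in\overline{\Omega^+}$ in our
neighbourhood,
\begin{equation}\label{transversal}
-C\le d_t(X)-DH(\nabla u(\tilde X))\cdot\nabla d(X)\le-c .
\end{equation}

Call $\alpha\in(0,1)$ \emph{admissible} if $|u-q(X_0)\cdot(x-x_0)|\le Cr^{1+\alpha}$ in
$Q_r(X_0)\cap\Omega^+$ for all $X_0\in\Gamma$ and all small $r$. By \eqref{expansion},
$\alpha_0$ is admissible. As in Section~\ref{sec:c1a}, Theorem~\ref{thm:int} gives, for
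every admissible $\alpha$,
\begin{equation}\label{weighted}
\begin{gathered}
|\nabla u(X)-q(X_0)|\le C\|X-X_0\|^\alpha,\\
|u_t|+|D^2u|+d^{\bar\alpha}[D^2u]_{\bar\alpha;\,Q_{d/4}(X)}\le Cd^{\alpha-1}.
\end{gathered}
\end{equation}
In particular, for $0<\gamma<1$, the negative term
$\gamma(\gamma-1)u^{\gamma-2}\nabla u\otimes\nabla u$ of $D^2u^\gamma$ dominates near
$\Gamma$, and
\begin{equation}\label{power}
(u^\gamma)_t-\Pu^+(D^2u^\gamma)\ge c\,d^{\gamma-2}.
\end{equation}

\medskip
\emph{Step 1: $W$ vanishes on $\Gamma$.} For small $s>0$ let $\tilde u(x,t)=u(x,t-s)$
and $U_s=(u-\tilde u)/s$. Since $h_t\le0$, the set $\{\tilde u>0\}$ lies in $\Omega^+$,
and $U_s\in\mathcal S$ there. On its boundary, \eqref{ht} gives
$U_s=u/s=H(\nabla u)+o(1)$, uniformly as $s\to0$.

By \eqref{weighted}, $|U_s|\le C\tilde u^{\alpha-1}$, which is bounded in
$L^1(\{\tilde u>0\})$. Apply Theorem~\ref{thm:harnack}(iii) to $(\pm U_s-C)^+$, extended
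by zero. It shows that $U_s$ is bounded uniformly in $s$. Given $\eta>0$, \eqref{power}
and the maximum principle now give, for small $s$,
\[
|U_s-H(q(X_0))|\le\eta+C_\eta\big(|x-x_0|^2+t_0-t+C\tilde u^{1/2}\big)
\]
in the part of a fixed cylinder $Q_r(X_0)$ where $\tilde u>0$. Letting $s\to0$, we see
that $W\to0$ uniformly as $d\to0$.

By \eqref{LW} and \eqref{weighted}, $|LW|\le Cd^{2\alpha-2}$. Comparing $\pm W$ with
$C(|x-x_0|^2+t_0-t+Cu^\gamma)$, we obtain
\begin{equation}\label{Wdecay}
|W|\le Cd^\gamma\qquad\text{if $\alpha$ is admissible, $0<\gamma\le2\alpha$ and $\gamma<1$.}
\end{equation}

\medskip
\emph{Step 2: transport.} For $X_0\in\Gamma$ and $q=q(X_0)$ let
\[
Z_{X_0}=u_t-H(q)-DH(q)\cdot(\nabla u-q)=W+O(\|X-X_0\|^{2\alpha}).
\]
Consider the following property of an exponent $\gamma$: for every $X_0\in\Gamma$ there
is an affine function $A$ with
\begin{equation}\label{Z}
|Z_{X_0}(x,t_0)-A(x)|\le C|x-x_0|^\gamma .
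\end{equation}
It holds with $A=0$ for the exponents $\gamma$ in \eqref{Wdecay}. If $\frac34$ is
admissible, it also holds for $\gamma=1+\beta_0$. This follows from
Theorem~\ref{thm:dir}(i), because $LZ_{X_0}=0$ in $\Omega^+$ and
$|Z_{X_0}|\le C\|X-X_0\|^{3/2}$ on $\Gamma$.

Assume \eqref{Z}, and fix $X_0$ and a small $\varrho$. Let
$X(t)=(x_0',h(x_0',t),t)\in\Gamma$ and
\[
\zeta(t)=\int_t^{t_0}DH\big(q(X(s))\big)\,ds .
\]
Let $|x-x_0|\le\varrho$, $u(x,t_0)>0$ and $t_0-\varrho\le t\le t_0$. By
\eqref{transversal}, the point $(x+\zeta(t),t)$ lies in $\Omega^+$, and
$d\ge c(t_0-t)$ there. It is within Euclidean distance $C\varrho$ of $X(t)$, and
\[
\frac{\mathrm d}{\mathrm dt}\,u(x+\zeta(t),t)
=Z_{X(t)}(x+\zeta(t),t)+(\text{a function of $t$ only}).
\]
By \eqref{Z}, for each $t$ the right side is within $C\varrho^\gamma$ of an affine
function of $x$. The distance to the affine functions is a seminorm, so we may
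integrate in $t$:
\[
u(x,t_0)=u\big(x+\zeta(t_0-\varrho),\,t_0-\varrho\big)+(\text{affine in }x)
+O(\varrho^{1+\gamma}).
\]
The first term on the right is evaluated where $d\ge c\varrho$, and we expand it using
\eqref{weighted}. Thus, for $r\le c\varrho$, on $B_r(x_0)\cap\{u(\cdot,t_0)>0\}$ the
function $u(\cdot,t_0)$ is within
\begin{align}
&C\big(r^2\varrho^{\alpha-1}+\varrho^{1+\gamma}\big)
&&\text{of an affine function, and within}\label{first}\\
&C\big(r^{2+\bar\alpha}\varrho^{\alpha-1-\bar\alpha}+\varrho^{1+\gamma}\big)
&&\text{of a quadratic polynomial.}\label{second}
\end{align}

\medskip
\emph{Step 3: second derivatives.} In \eqref{first} take $\gamma=2\alpha-\alpha^2$ and
$\varrho=r^{2/(2+\gamma-\alpha)}$. The error is $Cr^{1+\alpha'}$, where
\[
1-\alpha'=\frac{2(1-\alpha)}{2+\alpha(1-\alpha)} .
\]
Since $u_t$ is bounded and $\Omega^+$ expands in time, the same approximation holds in
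$Q_r(X_0)\cap\Omega^+$. Summing over dyadic $r$, we find that $\alpha'$ is admissible.
By iteration, every $\alpha<1$ is admissible.

We may now use \eqref{second} with $\gamma=1+\beta_0$, $\varrho=r^{1-\beta_0/4}$ and
$1-\alpha<\bar\alpha\beta_0/4$. Both terms are at most $Cr^{2+\beta}$ for some
$0<\beta\le\min\{\bar\alpha,\frac12\}$. Also $|u_t-H(q(X_0))|\le Cr^{1/2}$ in
$Q_r(X_0)\cap\Omega^+$, by \eqref{weighted} and \eqref{Wdecay}. Summing again over dyadic
$r$, we get a polynomial $P$ of parabolic degree two, with bounded coefficients, such that
\[
|u-P|\le Cr^{2+\beta}\qquad\text{in }Q_r(X_0)\cap\Omega^+\text{ for all small }r .
\]
By the stability of viscosity solutions under blow-up, $P_t=\F(D^2P)$. So $u-P$ solves
the equation with the operator $\F(\cdot+D^2P)-\F(D^2P)$. Let $X$ lie at height $d$
vertically above $X_0$. Theorem~\ref{thm:int} gives $|D^2u|+[D^2u]_\beta\le C$ and
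$|\nabla(u-P)|\le Cd^{1+\beta}$ in $Q_{d/4}(X)$. Since $L\nabla(u-P)=0$, the interior
Schauder estimates yield the case $k=2$ of
\begin{equation}\tag{$R_k$}
|D^ju|\le C_j\,d^{\,k+\beta-j}\qquad\text{for all }j>k .
\end{equation}

\medskip
\emph{Step 4: $(R_k)$ implies $(R_{k+1})$.} Assume $(R_k)$ with $k\ge2$. Integration in
$x_n$ shows that the derivatives of order at most $k$ are bounded. Since $k+\beta>2$, it
follows that for $i_1,\dots,i_m\ge0$
\begin{equation}\label{product}
|D^{2+i_1}u|\cdots|D^{2+i_m}u|\le C\,d^{-(2+i_1+\dots+i_m-k-\beta)^+}.
\end{equation}
We use the equation to replace time derivatives by space derivatives. Then
\eqref{product} gives $|\partial_t^iD^ju|\le Cd^{-(2i+j-k-\beta)^+}$ for all $i,j$.
Hence $u\in C^{k+\beta}$ up to $\Gamma$: to compare two points at parabolic distance $r$,
lift both by $Cre_n$ and integrate these bounds. Since $u_{x_n}\ge c$, also
$h\in C^{k+\beta}$.

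The coefficients of $L$ and the right side of the equation for $W$ in \eqref{LW} are
therefore in $C^{k-2+\beta}$. Since $W=0$ on $\Gamma$, Theorem~\ref{thm:dir}(ii) gives
$W\in C^{k+\beta}$ up to $\Gamma$. It follows that
\begin{equation}\label{Wk}
|D^jW|\le C_j\,d^{\,k+\beta-j}\qquad\text{for all }j>k .
\end{equation}
To see this, differentiate the equation for $W$ exactly $j-2$ times and apply the
interior Schauder estimate in cylinders of radius $cd$, by induction on $j$. For $j=k+1$
first subtract from $D^{k-1}W$ its affine Taylor polynomial in $x$, and for $j=k+2$
subtract a constant from $D^kW$. By \eqref{product} and the induction hypothesis, the
right side is $O(d^{k+\beta-j})$ in the scaled H\"older norm.

Finally let $j>k+1$, and apply $D^j$ to $u_t-H(\nabla u)=W$. Apart from
$DH\cdot\nabla D^ju$, every term of $D^j[H(\nabla u)]$ is bounded by a product
\eqref{product} with $i_1+\dots+i_m\le j-2$. With \eqref{Wk} this gives
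\[
\big|\big(\partial_t-DH(\nabla u)\cdot\nabla\big)D^ju\big|\le Cd^{\,k+\beta-j}.
\]
Starting at $X\in\Omega^+$, follow the curve $\dot x=-DH(\nabla u)$ backward for a small
fixed time $s_0$. By \eqref{transversal}, after time $s$ we have $d\ge d(X)+cs$. At the
endpoint $d\ge cs_0$, so $D^ju$ is bounded there. Since $k+\beta-j<-1$,
\[
|D^ju(X)|\le C+C\int_0^{s_0}\big(d(X)+cs\big)^{k+\beta-j}\,ds
\le C\,d(X)^{\,k+1+\beta-j}.
\]
This is $(R_{k+1})$. Thus, for every $k$, we have $h\in C^{k+\beta}$ near each point of
$\Gamma\cap\mathcal Q_{\lambda/2}$. The proof of Theorem~\ref{main} is complete. \qed

\end{document}
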